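\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Exact rate in the local limit theorem]
{The exact rate of convergence in the local limit theorem for critical branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a critical branching process with immigration whose offspring variable $\xi$ is aperiodic with finite variance and whose immigration variable $\eta$ has finite mean. We show that, up to an additive term $1/n$, the error in the local limit theorem has the exact order $\e[\xi^2\min(1,\xi/n)]+\e[\eta\min(1,\eta/n)]$. We also find the leading term of the error, uniformly in the initial state, and bound the error for all population sizes.
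\end{abstract}

\maketitle

\section{Introduction, main results and discussion}

Let $\xi$ and $\eta$ be random variables on $\{0,1,2,\ldots\}$ with laws $\{p_k\}$ and $\{q_k\}$. Given mutually independent copies $\xi_{n,j}$ of $\xi$ and $\eta_n$ of $\eta$, the branching process with immigration is the Markov chain
$$
Y_{n+1}=\sum_{j=1}^{Y_n}\xi_{n+1,j}+\eta_{n+1},\quad n\ge0.
$$
We write $\pr_y$, $\e_y$ when $Y_0=y$ and omit the index when $y=0$. Our only assumptions, in force throughout the paper, are
\begin{equation}\label{eq:ass}
\e\xi=1,\quad B:=\operatorname{Var}\xi\in(0,\infty),\quad
\lambda:=\e\eta\in(0,\infty),\quad \gcd\{k:p_k>0\}=1.
\end{equation}
Put $b=B/2$ and $\gamma=\lambda/b$. The process without immigration is denoted by $\{Z_n\}$.

The local limit theorem for $\{Z_n\}$ was proved by Kesten, Ney and Spitzer \cite{KNS} under a logarithmic moment condition, which Nagaev and Vakhtel \cite{NV} removed. Xia and Zhang \cite{XZ} have recently treated varying environments. For the integral limit theorem, Pek\"oz and R\"ollin \cite{PR} obtained the rate $O(n^{-1}\log n)$ in the Wasserstein distance when $\e\xi^3<\infty$.

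In the presence of immigration, Seneta \cite{Seneta} showed that $Y_n/n$ converges weakly to the law with density
$$
p(x)=\frac{x^{\gamma-1}e^{-x/b}}{b^\gamma\Gamma(\gamma)},\quad x>0.
$$
Mellein \cite{Mellein} proved that $n\pr(Y_n=k)\sim p(k/n)$ for $k\to\infty$, $k=O(n)$, provided that
\begin{equation}\label{eq:mellein}
\e\xi^2\log(1+\xi)+\e\eta\log(1+\eta)<\infty.
\end{equation}
Sharipov and Wachtel \cite{ShW} found that without \eqref{eq:mellein} an extra factor $L(k)/L(n)$, with $L$ slowly varying, appears for $k=o(n)$. Finally, Sharipov, Tarasov and Wachtel \cite{STW} proved, under \eqref{eq:ass} and for aperiodic $\{q_k\}$, that
\begin{equation}\label{eq:stw}
\Delta_n(a):=\sup_{k\ge an}\big|n\pr(Y_n=k)-p(k/n)\big|\to0
\end{equation}
for every $a>0$, and hence also for some sequence $a=\varepsilon_n\to0$.

The theorem of \cite{STW} gives no rate, and we know of no earlier estimate of the rate under \eqref{eq:ass}. Our main result determines it. Set
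$$
\delta_x:=\e\big[\xi^2\min(1,\xi/x)\big]+\e\big[\eta\min(1,\eta/x)\big],\quad x>0.
$$
By dominated convergence, $\delta_x\to0$ as $x\to\infty$.

\begin{theorem}\label{thm:rate}
For every $a>0$ there exist $c,C\in(0,\infty)$ such that, for all $n\ge1$,
\begin{equation}\label{eq:two-sided}
c\,\delta_n\le\Delta_n(a)+\frac1n\le C\delta_n.
\end{equation}
Moreover,
\begin{equation}\label{eq:nonuniform}
\big|n\pr(Y_n=k)-p(k/n)\big|\le C\delta_n\frac nk,\quad k\ge an.
\end{equation}
\end{theorem}

The term $1/n$ in \eqref{eq:two-sided} is needed: there are processes with $\Delta_n(a)=o(1/n)$, see the remark in Section~\ref{sec:corr}. Also, $n/k$ in \eqref{eq:nonuniform} cannot be replaced by a higher power of $n/k$, because $\eta_n$ is an independent summand of $Y_n$ and $k^{1+\varepsilon}q_k$ may be unbounded for every $\varepsilon>0$.

As the bound is two-sided, it yields necessary and sufficient conditions. The last of them shows what Mellein's condition means for $k$ of order $n$.

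\begin{corollary}\label{cor:iff}
Let $a>0$ and $0<s<1$. Then
\begin{itemize}
\item[(a)] $\Delta_n(a)=O(1/n)$ if and only if $\e\xi^3+\e\eta^2<\infty$;
\item[(b)] $\Delta_n(a)=O(n^{-s})$ if and only if $\e[\xi^2;\xi>x]+\e[\eta;\eta>x]=O(x^{-s})$;
\item[(c)] $\sum_n\Delta_n(a)/n<\infty$ if and only if \eqref{eq:mellein} holds.
\end{itemize}
\end{corollary}

The upper bound in \eqref{eq:two-sided} comes from an expansion that is uniform in the initial state. For $\re z\ge0$ and $s,u\ge0$ put
$$
w_s=w_s(z):=\frac z{1+bsz},\qquad \Phi(u;z):=(1+bz)^{-\gamma}e^{-uw_1}.
$$
Then $\Phi(u;\cdot)$ is the Laplace transform of the density
$$
p(u,x):=\sum_{l=0}^\infty e^{-u/b}\frac{(u/b)^l}{l!}\,
\frac{x^{\gamma+l-1}e^{-x/b}}{b^{\gamma+l}\Gamma(\gamma+l)},
$$
which is bounded on $\{u\ge0,\,x\ge a\}$. Let $e_2(v)=e^{-v}-1+v$, $e_3(v)=e_2(v)-v^2/2$ and
\begin{align*}
\alpha_n(w)&:=n\,\e e_2\Big(\frac{w\eta}n\Big)-\frac{\lambda(\lambda+b)}{2n}w^2,\\
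\beta_n(w)&:=n^2\,\e e_3\Big(\frac{w\xi}n\Big)+\frac{b^2+b+1/6}{n}w^3.
\end{align*}
Define $\Theta_n(u;z):=\Phi(u;z)\big(A_n(z)+uD_n(z)\big)$, where
\begin{align*}
A_n(z)&:=\int_0^1\Big(\alpha_n(w_s)+\lambda(1-s)\frac{w_1}{w_s}\beta_n(w_s)\Big)ds,\\
D_n(z)&:=\int_0^1\Big(\frac{w_1}{w_s}\Big)^2\beta_n(w_s)\,ds.
\end{align*}
The correction term $\Lambda_n(u,x)$ is the inverse Laplace transform of $\Theta_n(u;\cdot)$, in the sense made precise in Proposition~\ref{prop:corr}.

\begin{theorem}\label{thm:exp}
Let $a>0$ and $\kappa=\min(1,2\gamma)/16$. Uniformly in $y\ge0$ and $k\ge an$,
$$
n\pr_y(Y_n=k)=p\Big(\frac yn,\frac kn\Big)+\Lambda_n\Big(\frac yn,\frac kn\Big)+O\big(\delta_n^{1+\kappa}\big),
$$
and $\Lambda_n(y/n,k/n)=O(\delta_n)$.
\end{theorem}

Since $|p(u,x)-p(x)|\le C\min(1,u)$ for $x\ge a$, the supremum in \eqref{eq:stw} for a random initial state $Y_0$, as allowed in \cite{STW}, is $O(\delta_n+\e\min(1,Y_0/n))$.

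The remaining values of $k$ are covered by the following quantitative form of the lower deviation result of \cite{ShW}. The role of $L(k)/L(n)$ is played by
$$
L_n(k):=(1+bn/k)^\gamma\,\e e^{-Y_n/k}.
$$

\begin{theorem}\label{thm:low}
Uniformly in $1\le k\le n$,
$$
n\pr(Y_n=k)=L_n(k)\,p(k/n)\big(1+O(\delta_k)\big).
$$
\end{theorem}

\begin{corollary}\label{cor:all}
For every $\varepsilon>0$ there exists $C$ such that
$$
\big|n\pr(Y_n=k)-p(k/n)\big|\le C\delta_n(k/n)^{\gamma-2-\varepsilon},\quad 1\le k\le n.
$$
If $\gamma>2$, then \eqref{eq:two-sided} holds also for $a=0$.
\end{corollary}

In particular, one may take $\varepsilon_n=\sqrt{\delta_n}$ in \eqref{eq:stw}. The threshold $2$ cannot be lowered, since $n\pr(Y_n=0)=n^{1-\gamma+o(1)}$ when $q_0>0$, while $\delta_n$ may be of order $1/n$. We do not determine the exact order of $\Delta_n(0)$ for $1<\gamma\le2$, and we have not tried to optimize $\kappa$.

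For sums of independent random variables, error bounds in terms of truncated moments go back to Osipov \cite{Osipov}, and criteria like those of Corollary~\ref{cor:iff} to Ibragimov \cite{Ibragimov} and Heyde \cite{Heyde}. The plan of deriving two-sided bounds from a leading term is taken from Hall \cite{Hall}. Two obstacles arise when one follows it for $Y_n$.

First, the characteristic function of the limit decays only like $|t|^{-\gamma}$, and the transform of the correction may even grow. We borrow from \cite{STW} the idea of restarting the process shortly before time $n$, but we let the restart time depend on the frequency. If the population is large at that time, its independent families damp the frequency. If it is small, then reaching a level of order $n$ requires one big jump, whose probability is controlled by $\delta_n$.

Second, offspring and immigration enter the correction with opposite signs and might cancel. We exclude this by continuing the Laplace transform to negative arguments, where their main contributions have the same sign.

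Section~\ref{sec:est} contains the estimates for big jumps and large frequencies. In Section~\ref{sec:lap} we expand the Laplace transform of $Y_n$, and in Section~\ref{sec:corr} we study the correction term. The main results are proved in Section~\ref{sec:proofs}. Constants $c,C$, including those in $O(\cdot)$ and $\asymp$, may depend on the laws of $\xi$, $\eta$ and on fixed parameters such as $a$ and $K$. They never depend on time or on the initial and final states.

\section{Estimates for the distribution of $Y_n$}\label{sec:est}

\subsection{Generating functions.}
Let $f(s)=\e s^\xi$, $h(s)=\e s^\eta$, and let $f_j$ be the $j$-th iterate of $f$. Then
\begin{equation}\label{eq:gf}
\e_ys^{Y_n}=f_n(s)^y\prod_{j=0}^{n-1}h(f_j(s)).
\end{equation}
We use the theorems of Kolmogorov and Yaglom, which hold for finite variance by \cite{KNS}: if $Z_0=1$, then
\begin{equation}\label{eq:KY}
1-f_n(0)\sim\frac1{bn},\qquad \pr(Z_n>xn\mid Z_n>0)\to e^{-x/b}.
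\end{equation}
Condition \eqref{eq:ass} implies that $p_0>0$ and that
\begin{equation}\label{eq:aper}
|f(e^{i\theta})|\le e^{-c\theta^2},\quad|\theta|\le\pi.
\end{equation}
The function $\delta_x$ is nonincreasing and $x\delta_x$ is nondecreasing. Hence $1/n\le C\delta_n$ and $\delta_{cx}\asymp\delta_x$; we use both facts without comment. Also,
\begin{equation}\label{eq:tails}
x^2\pr(\xi>\varepsilon x)+x\pr(\eta>\varepsilon x)\le\varepsilon^{-3}\delta_x,\quad 0<\varepsilon\le1.
\end{equation}
Put $H_n(g):=\e e^{-gY_n}$ for $\re g\ge0$.

\begin{lemma}\label{lem:gf}
Fix $g_0>0$. For all $n\ge1$, $y\ge0$ and $0<g\le g_0$,
\begin{itemize}
\item[(a)] $H_n(g/2)\le CH_n(g)$;
\item[(b)] $\pr_y(Y_{n-1}\le\sqrt n)\le Cn^{-\gamma/3}$;
\item[(c)] $\pr(Z_n\le n\mid Z_0=y)\le Ce^{-cy/n}$.
\end{itemize}
\end{lemma}
\begin{proof}
As in \cite{ShW}, we compare the argument of the generating function with an extinction probability. By \eqref{eq:KY}, there is $C_0$ such that $e^{-g}\le f_{J(g)}(0)$ for all $g>0$, where $J(g)=\lceil C_0/g\rceil$.

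With $J=J(g/2)$ we have $f_j(e^{-g/2})\le f_{j+J}(e^{-g})$. Thus \eqref{eq:gf} and Jensen's inequality give
$$
H_n(g/2)\le H_{n+J}(g)/H_J(g)\le e^{\lambda Jg}H_n(g),
$$
which is (a). With $J=J(n^{-1/2})$, the probability in (b) is at most
$$
eH_{n-1}(n^{-1/2})\le e\prod_{j=J}^{J+n-2}h(f_j(0)),
$$
and (b) follows from $1-h(f_j(0))\sim\gamma/j$. The probability in (c) is at most $ef_n(e^{-1/n})^y\le ef_{n+J(1/n)}(0)^y$, and \eqref{eq:KY} applies.
\end{proof}

\subsection{Big jumps.}
The next bound uses the truncation method of Fuk and Nagaev \cite{FN}.

\begin{lemma}\label{lem:FN}
Let $K\ge1$, $\varepsilon=1/(4K)$, $m>0$, $\ell\ge1$ and $y\le m$. Let $E$ be the event that no offspring or immigration variable used in the first $\ell$ steps exceeds $\varepsilon m$. Then
$$
\pr_y(Y_\ell\ge2m,\,E)\le C\Big(\frac\ell m\Big)^K,\qquad
\pr_y(Y_\ell\ge2m)\le C\Big(\frac\ell m\Big)^K+C\delta_m\frac\ell m.
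$$
\end{lemma}
\begin{proof}
We may assume that $\rho:=(m/\ell)^{1/2}$ is large. Put $\tau=K\log(m/\ell)$. Replace all variables exceeding $\varepsilon m$ by zero, and mark the resulting objects by a prime. If $0\le s\le2\tau/m$, then $e^{s\varepsilon m}\le\rho$, and so
$$
\e e^{s\xi'}\le\exp(s+\rho s^2\e\xi^2),\qquad \e e^{s\eta'}\le\exp(\lambda\rho s).
$$
Let $s_0=\tau/m$ and $s_{j+1}=s_j+\rho s_j^2\e\xi^2$. By induction, for $j\le\ell$,
$$
s_j\le s_0+\frac{4\tau^2\e\xi^2}{\rho m}\le\frac{\tau+1}m\le\frac{2\tau}m.
$$
Conditioning on one generation after another, we obtain
$$
\e_ye^{s_0Y'_\ell}\le\exp\big(s_\ell y+2\lambda\tau/\rho\big)\le e^{\tau+2}.
$$
Hence $\pr_y(Y_\ell'\ge2m)\le e^{2-\tau}$, which is the first bound. The expected number of offspring variables used in $\ell$ steps is at most $C\ell m$. Therefore $\pr_y(E^c)\le C\delta_m\ell/m$ by \eqref{eq:tails}, and the second bound follows.
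\end{proof}

\subsection{Large frequencies.}
For given $a>0$ fix a smooth function $\varphi:[0,\infty)\to[0,1]$ which vanishes on $[0,a/8]$ and equals $1$ on $[a/4,\infty)$. Set
$$
\Psi_{N,m}(\theta):=\e_y\big[\varphi(Y_N/m)e^{-i\theta Y_{N+1}}\big].
$$

\begin{lemma}\label{lem:high}
Let $K\ge1$. For all $y\ge0$, $1\le N\le m$ and $|\theta|\le\pi$,
$$
|\Psi_{N,m}(\theta)|\le\frac C{(1+t)^K}+\frac Nm\,\frac{C\delta_m}{(1+t)^{3/2}},
\quad\text{where }t=\sqrt{Nm}\,|\theta|.
$$
\end{lemma}
\begin{proof}
Conditioning on $Y_N$ and using \eqref{eq:aper}, we get $|\Psi_{N,m}(\theta)|\le e^{-cm\theta^2}$. So we may assume that $t$ is large and that $t^2/N=m\theta^2\le t^{1/4}$. Put $\ell=\lfloor Nt^{-3/2}\rfloor$. Then
\begin{equation}\label{eq:ell}
\ell\ge t^{1/4}-1,\qquad \ell|\theta|\le t^{-1/2},\qquad \ell\theta^2\ge\frac{\sqrt t}{2m}.
\end{equation}
By the Markov property and Lemma~\ref{lem:FN}, the event $\{Y_{N-\ell}\le am/16\}$ contributes to $|\Psi_{N,m}(\theta)|$ at most $C(\ell/m)^K+C\delta_m\ell/m$, which is within the claimed bound. It remains to show that
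\begin{equation}\label{eq:large-start}
\big|\e_{y'}\big[\varphi(Y_\ell/m)e^{-i\theta Y_{\ell+1}}\big]\big|\le Ct^{-K},\quad y'>am/16.
\end{equation}

The function $1-\varphi$ extends to a smooth, compactly supported function on $\mathbb R$. Hence $\varphi(x)=\int e^{-i\omega x}\varpi(d\omega)$ for $x\ge0$, where $\varpi$ is a complex measure with finite absolute moments of all orders. The range $|\omega|>t/2$ contributes $O(t^{-K})$ to \eqref{eq:large-start}.

Let $|\omega|\le t/2$, so that $|\omega|/m\le|\theta|/2$. Put $X=\omega Z_\ell/m+\theta Z_{\ell+1}$ with $Z_0=1$. Since $\ell$ is large, $\pr(X=0)\ge1/2$. By \eqref{eq:KY} and Chebyshev's inequality, the event
$$
\{\ell\le Z_\ell\le2\ell,\ |Z_{\ell+1}-Z_\ell|\le\ell/4\}
$$
has probability at least $c/\ell$. On this event $\ell|\theta|/4\le|X|\le4\ell|\theta|\le1$. If $X'$ is an independent copy of $X$, then, by \eqref{eq:ell},
$$
1-|\e e^{iX}|^2=\e\big[1-\cos(X-X')\big]\ge c\ell\theta^2\ge c\sqrt t/m.
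$$
The branching property now gives
$$
\big|\e_{y'}e^{-i\omega Y_\ell/m-i\theta Y_{\ell+1}}\big|\le|\e e^{iX}|^{y'}\le e^{-c\sqrt t},
$$
and \eqref{eq:large-start} follows.
\end{proof}

\begin{corollary}\label{cor:ld}
Let $K\ge1$. For all $k\ge n\ge2$, with $x=k/n$,
$$
n\pr(Y_n=k)\le C\big(x^{-K}+\delta_k/x\big).
$$
\end{corollary}
\begin{proof}
Take $a=1$ in the definition of $\varphi$. By Fourier inversion,
$$
\pr(Y_n=k)\le\pr(Y_{n-1}\le k/4,\,Y_n=k)+\int_{-\pi}^\pi|\Psi_{n-1,k}(\theta)|\,d\theta.
$$
Lemma~\ref{lem:FN} shows that the first term is $O(\delta_k/k)$ and that
$$
|\Psi_{n-1,k}(\theta)|\le\pr(Y_{n-1}\ge k/8)\le C(x^{-K}+\delta_k/x).
$$
Pass to the variable $t=\sqrt{(n-1)k}\,|\theta|$, for which $n\,d\theta\le Cx^{-1/2}dt$. The last bound for $t\le\sqrt x$, and Lemma~\ref{lem:high} with exponent $2K+1$ for $t>\sqrt x$, give the result.
\end{proof}

\section{Approximation of the Laplace transform}\label{sec:lap}

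If $\re v\ge0$, then $|e_j(v)|\le C|v|^{j-1}\min(1,|v|)$ for $j=2,3$. Also $e_3'=-e_2$ and $|e_2'(v)|\le\min(2,|v|)$. Consequently, for $\re w\ge0$,
\begin{equation}\label{eq:ab}
\begin{split}
|\alpha_n(w)|+|w\alpha_n'(w)|&\le C\delta_n|w|(1+|w|),\\
|\beta_n(w)|+|w\beta_n'(w)|&\le C\delta_n|w|^2(1+|w|).
\end{split}
\end{equation}
Let $\re z\ge0$ and $R:=1+|z|$. Then $\re w_s\ge0$, $|w_s|\le|z|$ and
\begin{equation}\label{eq:rew}
\re w_1=\frac{\re z+b|z|^2}{|1+bz|^2}\ge c\frac{|z|^2}{R^2}.
\end{equation}
From \eqref{eq:ab} and \eqref{eq:rew} we get
\begin{equation}\label{eq:theta}
|A_n(z)+uD_n(z)|\le C\delta_nR^3(1+u\re w_1),\quad
|\Theta_n(u;z)|\le C\delta_nR^3e^{-u\re w_1/3}.
\end{equation}

\begin{proposition}\label{prop:lap}
There exists $n_0$ such that, for $n\ge n_0$, $y\ge0$, $u=y/n$, $\re z\ge0$ and $R\le\delta_n^{-1/6}$,
\begin{equation}\label{eq:lap2}
\big|\e_ye^{-zY_n/n}-\Phi(u;z)-\Theta_n(u;z)\big|\le C\delta_n^2R^6e^{-u\re w_1/3}.
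\end{equation}
In particular,
\begin{equation}\label{eq:lap1}
\big|\e_ye^{-zY_n/n}-\Phi(u;z)\big|\le C\delta_nR^3e^{-u\re w_1/3}.
\end{equation}
\end{proposition}
\begin{proof}
Assume $z\ne0$, write $\delta=\delta_n$, and note that $R\le Cn^{1/6}$. For small $g$ with $\re g\ge0$ put $F(g)=-\log f(e^{-g})$ and $G(g)=-\log h(e^{-g})$. Then $\re F(g)\ge0$. We have
$$
f(e^{-g})=1-g+(b+\tfrac12)g^2+\e e_3(g\xi),\qquad h(e^{-g})=1-\lambda g+\e e_2(g\eta).
$$
Expanding the logarithms, we find that, for $\re w\ge0$ and $|w|\le2R$,
\begin{align}
nF(w/n)&=\frac w{1+bw/n}-\frac{\beta_n(w)}n+O\Big(\frac{\delta R|w|^3}{n^2}\Big),\label{eq:F}\\
G(w/n)&=\gamma\log\Big(1+\frac{bw}n\Big)-\frac{\alpha_n(w)}n+O\Big(\frac{\delta R^3}{n^2}\Big).\label{eq:G}
\end{align}
Let $v_0=z$ and $v_{j+1}=nF(v_j/n)$. We shall see that $0<|v_j|\le2|z|$ for $j\le n$. Thus the sequence is well defined and, by \eqref{eq:gf},
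\begin{equation}\label{eq:orbit}
\e_ye^{-zY_n/n}=\exp\Big(-uv_n-\sum_{j<n}G(v_j/n)\Big).
\end{equation}

As is customary for critical processes, see \cite{KNS,NV}, we pass to reciprocals. Put $\widetilde\beta(w)=\beta_n(w)/w^2$. If $0<|v_l|\le2|z|$ for all $l<j$, then \eqref{eq:F} gives, for these $l$,
$$
\frac1{v_{l+1}}=\frac1{v_l}+\frac bn+\frac{\widetilde\beta(v_l)}n+O\Big(\frac{\delta R^3}{n^2}\Big).
$$
Since $1/w_s=1/z+bs$, summation yields
\begin{equation}\label{eq:dj}
d_j:=\frac1{v_j}-\frac1{w_{j/n}}=\frac1n\sum_{l<j}\widetilde\beta(v_l)+O(\delta^2R^3)=O(\delta R).
\end{equation}
Hence $v_j=w_{j/n}/(1+w_{j/n}d_j)$ with $w_{j/n}d_j=O(\delta R^2)=o(1)$. This proves $0<|v_j|\le2|z|$ by induction, and shows that
\begin{equation}\label{eq:vj0}
v_j=w_{j/n}-w_{j/n}^2d_j+O(\delta^2R^3|z|^2),\qquad |v_j-w_{j/n}|\le C\delta R|w_{j/n}|^2.
\end{equation}

By \eqref{eq:ab}, $|\widetilde\beta'(w)|\le C\delta R/|w|$ for $|w|\le2R$. Moreover, $\partial_sw_s=-bw_s^2$. So replacing $v_l$ by $w_{l/n}$ in \eqref{eq:dj}, and then the sum by an integral, costs $O(\delta^2R^3)$. With $I(s)=\int_0^s\widetilde\beta(w_r)\,dr$ we arrive at
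\begin{equation}\label{eq:vj}
v_j=w_{j/n}-w_{j/n}^2I(j/n)+O(\delta^2R^3|z|^2).
\end{equation}
In particular, by \eqref{eq:rew}, $v_n=w_1-D_n(z)+O(\delta^2R^5\re w_1)$.

The sum $\sum_{j<n}\log(1+bw_{j/n}/n)$ telescopes to $\log(1+bz)$. Therefore \eqref{eq:G}, \eqref{eq:ab}, \eqref{eq:vj0} and \eqref{eq:vj} give
\begin{align*}
\sum_{j<n}G\Big(\frac{v_j}n\Big)
&=\gamma\log(1+bz)+\frac1n\sum_{j<n}\Big(\lambda(v_j-w_{j/n})-\alpha_n(w_{j/n})\Big)+O(\delta^2R^5)\\
&=\gamma\log(1+bz)-\int_0^1\big(\lambda w_s^2I(s)+\alpha_n(w_s)\big)ds+O(\delta^2R^5).
\end{align*}
Since $\int_r^1w_s^2\,ds=(1-r)w_rw_1$, the last integral equals $A_n(z)$. Thus \eqref{eq:orbit} becomes
$$
\e_ye^{-zY_n/n}=\Phi(u;z)\exp\Big(A_n(z)+uD_n(z)+O\big(\delta^2R^5(1+u\re w_1)\big)\Big).
$$
By \eqref{eq:theta}, for large $n$ the exponent is at most $(1+u\re w_1)/2$ in modulus. Now \eqref{eq:lap2} follows from $|e^X-1-X|\le|X|^2e^{|X|}$ and $|\Phi(u;z)|\le e^{-u\re w_1}$. Together with \eqref{eq:theta} it gives \eqref{eq:lap1}.
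\end{proof}

For lower deviations we need arguments much larger than $1/n$. Put
$$
\mathcal L_N(g):=(1+bNg)^\gamma H_N(g),
$$
so that $L_n(k)=\mathcal L_n(1/k)$. By Lemma~\ref{lem:gf}(a), for $\zeta$ in a fixed compact subset of $(0,\infty)$,
\begin{equation}\label{eq:doubling}
H_N(\zeta/m)\asymp H_N(1/m),\qquad \mathcal L_N(\zeta/m)\asymp\mathcal L_N(1/m),\qquad N,m\ge1.
\end{equation}

\begin{lemma}\label{lem:ratio}
Let $S$ be a compact subset of $\{\re\zeta>0\}$. There exists $m_0$ such that, uniformly in integers $N\ge m\ge m_0$ and in $\zeta\in S$,
$$
\frac{\mathcal L_N(\zeta/m)}{\mathcal L_N(1/m)}=1+O(\delta_m),\qquad
\frac{\mathcal L_{N+m}(1/m)}{\mathcal L_N(1/m)}=1+O(\delta_m).
$$
\end{lemma}
\begin{proof}
We may assume that $S$ contains $1$, $1/(1+b)$ and the disc $|\zeta-1/b|\le1/(2b)$. Fix an integer $M\ge1$ and write $\widehat\zeta=M\zeta/(1+bM\zeta)$. Apply \eqref{eq:lap1} with $n=Mm$ and $z=M\zeta$, and average over $y$ with respect to the law of $Y_N$. Using \eqref{eq:doubling} and the identity
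$$
1+b(N+Mm)\frac\zeta m=(1+bM\zeta)\Big(1+bN\frac{\widehat\zeta}{Mm}\Big),
$$
we obtain, for large $m$ and $\zeta\in S$,
\begin{equation}\label{eq:renorm}
\Big|\mathcal L_{N+Mm}\Big(\frac\zeta m\Big)-\mathcal L_N\Big(\frac{\widehat\zeta}{Mm}\Big)\Big|
\le C_M\delta_m\,\mathcal L_N\Big(\frac1{Mm}\Big).
\end{equation}
Consider the relative oscillation
$$
\Omega(N,m):=\max_{\zeta,\zeta'\in S}\frac{|\mathcal L_N(\zeta/m)-\mathcal L_N(\zeta'/m)|}{\mathcal L_N(1/m)}.
$$
We have $|\widehat\zeta-1/b|\le C/M$ on $S$. For large $M$, the Schwarz lemma in the disc above gives
$$
\Big|\mathcal L_N\Big(\frac{\widehat\zeta}{Mm}\Big)-\mathcal L_N\Big(\frac1{bMm}\Big)\Big|
\le\frac{C_1}M\,\Omega(N,Mm)\,\mathcal L_N\Big(\frac1{Mm}\Big).
$$
Next, \eqref{eq:renorm} with $\zeta=1$ and \eqref{eq:doubling} imply $\mathcal L_{N+Mm}(1/m)\ge c_1\mathcal L_N(1/(Mm))$ for $m\ge m_0(M)$. The constants $C_1$ and $c_1$ do not depend on $M$. Hence we can fix $M$ so large that
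$$
\Omega(N+Mm,m)\le\tfrac12\,\Omega(N,Mm)+C_2\delta_m,\quad m\ge m_0.
$$
If $m\le N<2Mm$, then \eqref{eq:lap1} with $n=N$ and $y=0$ gives $\mathcal L_N(\zeta/m)=1+O(\delta_m)$. So, after enlarging $C_2$ and $m_0$, we have $\Omega(N,m)\le C_2\delta_m$ in this range. Induction on $N$ now yields $\Omega(N,m)\le2C_2\delta_m$ for all $N\ge m\ge m_0$. This is the first claim. The second follows from the first and from \eqref{eq:renorm} with $M=\zeta=1$.
\end{proof}

\section{Properties of the correction term}\label{sec:corr}

\subsection{Upper bounds.}
Fix a smooth even function $\chi:\mathbb R\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $W\in\{1,2,4,\ldots\}$ and a function $Q$ on the imaginary axis put
$$
[Q]_W(x):=\frac1{2\pi}\int\chi(t/W)Q(it)e^{itx}dt.
$$

\begin{proposition}\label{prop:corr}
The limit $\Lambda_n(u,x):=\lim_{W\to\infty}[\Theta_n(u;\cdot)]_W(x)$ exists for every $x>0$. For fixed $a>0$, $K\ge1$ and all $x\ge a$, $u\ge0$,
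\begin{align}
\big|p(u,x)-[\Phi(u;\cdot)]_W(x)\big|&\le CW^{-K},\label{eq:ptail}\\
\big|\Lambda_n(u,x)-[\Theta_n(u;\cdot)]_W(x)\big|&\le C\delta_nW^{-\gamma}x^{-1}e^{-cu},\label{eq:Ltail}
\end{align}
and
\begin{equation}\label{eq:Lbound}
|\Lambda_n(u,x)|\le C\delta_n\min(1,e^{x-cu}),\qquad|\Lambda_n(0,x)|\le C\delta_n/x.
\end{equation}
\end{proposition}
\begin{proof}
The difference $[Q]_{2W}-[Q]_W$ involves only $W\le|t|\le4W$. Integrating by parts $j$ times, we get
\begin{equation}\label{eq:parts}
\big|[Q]_{2W}(x)-[Q]_W(x)\big|\le\frac{C_jW^{1-j}}{x^j}\max_{0\le l\le j}\ \max_{W\le|t|\le4W}\big|t^l\partial_t^lQ(it)\big|.
\end{equation}
Let $z=it$ with $|t|\ge1$. Then $\re w_1\ge c$ and $\partial_t^lw_1=O(|t|^{-l})$. So, if $Q_0$ is one of the functions $\Phi$, $w_1\Phi$, $uw_1\Phi$ and $uw_1\Phi/(1+bz)$, then
\begin{equation}\label{eq:symbol}
|t^l\partial_t^lQ_0(it)|\le C_le^{-cu}|t|^{-\gamma},\quad l\ge0.
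\end{equation}
The density $p(u,\cdot)$ is continuous at $x$, and therefore $[\Phi(u;\cdot)]_W(x)\to p(u,x)$. Summing \eqref{eq:parts} over dyadic values of $W$, we obtain \eqref{eq:ptail}.

We turn to $\Theta_n$. Because
\begin{equation}\label{eq:w1ws}
\frac{w_1}{w_s}=s+\frac{1-s}{1+bz},
\end{equation}
$\Theta_n$ is a linear combination of four terms $Q_0(z)\int_0^1\rho(s)\psi(w_s)\,ds$. Here $Q_0$ is as above, $\rho(s)\in\{1,s,1-s\}$, and $\psi(w)$ is $\alpha_n(w)$ or $\beta_n(w)/w$. In both cases
\begin{equation}\label{eq:levy}
\psi(w)=c_nw^2+\int_0^\infty e_2(rw)\,\Pi(dr),\qquad
|c_n|+\int_0^\infty(r\wedge r^2)\,|\Pi|(dr)\le C\delta_n.
\end{equation}
Indeed, in the first case $\Pi(dr)=n\pr(\eta/n\in dr)$. In the second, the identity $e_3(vw)/w=-\int_0^ve_2(rw)\,dr$ gives $\Pi(dr)=-n^2\pr(\xi>rn)\,dr$.

Write $\psi=\psi_1+\psi_2$, where $\psi_1(w)=\int_{(1,\infty)}(e^{-rw}-1)\Pi(dr)$. Then $\psi_2(0)=0$ and, in the half-plane $\re w\ge0$,
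$$
|\psi_1(w)|+|\psi_1'(w)|+|\psi_2'(0)|+|\psi_2''(w)|\le C\delta_n.
$$
For $|t|\ge1$ and $0\le s\le1$, direct computation gives $|w_s|\ge c$, $|t^l\partial_t^lw_s|\le|w_s|$ for $l\le2$, and
$$
t^2\int_0^1|\partial_tw_s|\,ds=\int_0^1|w_s|^2ds=\int_0^1\frac{t^2\,ds}{1+b^2s^2t^2}\le C|t|.
$$
In particular $|\psi_2^{(l)}(w_s)|\le C\delta_n|w_s|^{2-l}$ for $l\le2$. By the chain rule,
\begin{align*}
\int_0^1|t^l\partial_t^l\psi_1(w_s)|\,ds&\le C\delta_n,\quad l=0,1,\\
\int_0^1|t^l\partial_t^l\psi_2(w_s)|\,ds&\le C\delta_n|t|,\quad l=0,1,2.
\end{align*}
We now use \eqref{eq:symbol} and apply \eqref{eq:parts} with $j=1$ to the terms containing $\psi_1$, and with $j=2$ to those containing $\psi_2$. The result is
$$
\big|[\Theta_n(u;\cdot)]_{2W}(x)-[\Theta_n(u;\cdot)]_W(x)\big|\le C\delta_nW^{-\gamma}x^{-1}e^{-cu}.
$$
This proves the existence of the limit and \eqref{eq:Ltail}.

By \eqref{eq:Ltail} with $W=1$, it suffices to check \eqref{eq:Lbound} for $[\Theta_n(u;\cdot)]_1(x)$. The bound $C\delta_n$ follows from \eqref{eq:theta}. For the bound $C\delta_ne^{x-cu}$, use Cauchy's theorem to replace the segment $[-i,i]$, where $\chi=1$, by the right half of the unit circle. On the new path $|z|\ge1$, so $\re w_1\ge c$ by \eqref{eq:rew}, while $|e^{zx}|\le e^x$; now apply \eqref{eq:theta}. Finally, \eqref{eq:levy} implies $\partial_t\Theta_n(0;it)=O(\delta_n)$ for $|t|\le2$, and one integration by parts gives the bound $C\delta_n/x$.
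\end{proof}

\begin{remark*}
If $\e\xi^3+\e\eta^2<\infty$, then $\delta_n\asymp1/n$ and, locally uniformly in $\re w\ge0$,
$$
n\alpha_n(w)\to\frac{\operatorname{Var}\eta-\lambda b}2w^2,\qquad
\frac{n\beta_n(w)}w\to\Big(b^2-\frac{\e(\xi-1)^3}6\Big)w^2.
$$
By \eqref{eq:Ltail}, $n\Lambda_n(0,\cdot)$ then converges uniformly on $[a,\infty)$, and Theorem~\ref{thm:exp} gives a one-term Edgeworth expansion. For $p_k=2^{-k-1}$ and Poisson immigration both limits above vanish, so that $\Delta_n(a)=o(1/n)$.
\end{remark*}

\subsection{Absence of cancellation.}
For finite nonnegative measures $\nu,\mu$ on $[0,\infty]$ and $w,z>0$ put
\begin{equation}\label{eq:limit-ab}
\alpha(w)=\int\frac{e_2(rw)}{r\wedge r^2}\,\nu(dr),\qquad
\beta(w)=\int\frac{e_3(rw)}{r^2\wedge r^3}\,\mu(dr),
\end{equation}
\begin{equation}\label{eq:limit-A}
A(z)=\int_0^1\Big(\alpha(w_s)+\lambda(1-s)\frac{w_1}{w_s}\beta(w_s)\Big)ds.
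\end{equation}
The integrands in \eqref{eq:limit-ab} are extended to $r=0$ and $r=\infty$ by continuity. Their values there are $w^2/2$ and $w$ for the first, and $-w^3/6$ and $-w^2/2$ for the second.

\begin{lemma}\label{lem:nondeg}
If $(1+bz)^{-\gamma}A(z)$ extends to an entire function, then $\nu=\mu=0$.
\end{lemma}
\begin{proof}
Consider the part of $(1+bz)^{-\gamma}A(z)$ produced by the exponentials $e^{-rw_s}$ with $1<r<\infty$. Each of the functions $(1+bz)^{-\gamma}$, $e^{-rw_s}$ and, by \eqref{eq:w1ws}, $w_1/w_s$ is, for $z>-1/b$, the Laplace transform of a probability law on $[0,\infty)$. Hence this part is the Laplace transform of a finite nonnegative measure. The remaining part is analytic in $\re z>-1/b$. By our assumption, the first part also extends analytically to this half-plane.

The Laplace transform of a nonnegative measure is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Widder}. So the transform above converges for $z>-1/b$. By Tonelli's theorem, the continuation of $A$ to $(-1/b,0)$ is still given by \eqref{eq:limit-ab} and \eqref{eq:limit-A}, with the same polynomials at $r=0,\infty$. Since $\gamma>0$, the assumption also implies that
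\begin{equation}\label{eq:Ato0}
A(z)\to0\quad\text{as }\epsilon:=1+bz\downarrow0.
\end{equation}

For these $z$ we have $w_s=z/(1-s+s\epsilon)<0$. If $v<0$, then $e_2(v)\ge e_3(v)\ge|v|^3/6$. Thus the restriction of $\nu$ to $(0,\infty)$, if nonzero, contributes to $A(z)$ at least
$$
c\int_0^1|w_s|^3ds\asymp\epsilon^{-2}.
$$
Likewise the restriction of $\mu$ to $[0,\infty)$, if nonzero, contributes at least
$$
c|w_1|\int_0^1(1-s)w_s^2\,ds\asymp\epsilon^{-1}\log(1/\epsilon).
$$
There remain the atoms $\nu_0$, $\nu_\infty$ and $\mu_\infty$. We have $\int_0^1w_s\,ds=b^{-1}\log\epsilon$, $\int_0^1w_s^2\,ds=zw_1$ and $b(1-s)w_1w_s=w_s-w_1$. So these atoms contribute exactly
\begin{equation}\label{eq:atoms}
\frac z{2b}\Big(\frac{\lambda\mu_\infty-\nu_0}\epsilon+\nu_0\Big)
+\frac{2b\nu_\infty-\lambda\mu_\infty}{2b^2}\log\epsilon,
\end{equation}
which is $O(1/\epsilon)$. By \eqref{eq:Ato0}, both restrictions vanish, and \eqref{eq:atoms} tends to zero. This forces in turn $\nu_0=\lambda\mu_\infty$, $2b\nu_\infty=\lambda\mu_\infty$ and $\nu_0=0$. Hence all three atoms vanish.
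\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:exp}.}
The bound for $\Lambda_n$ is contained in \eqref{eq:Lbound}, and we may assume that $n$ is large. Put $x=k/n$ and $u=y/n$, and let $W$ be the largest power of $2$ not exceeding $\delta_n^{-1/8}$.

We first discard the paths which make a big jump at the last step. Let $l\le an/4$. Under $\pr_l$ the variable $Y_1$ is a sum of $l+1$ independent terms. By \eqref{eq:aper}, the sum of any $l$ of them has all point probabilities at most $C(1+l)^{-1/2}$. Apply the first bound of Lemma~\ref{lem:FN} with $m=an/2$, $\ell=1$ and $K=3$. On $E^c$, condition on a term exceeding $\varepsilon m$ and use \eqref{eq:tails}. This gives
$$
\pr_l(Y_1=k)\le\frac C{n^3}+\frac{C\delta_n}{n\sqrt{1+l}}.
$$
By Lemma~\ref{lem:gf}(b), $\e_y(1+Y_{n-1})^{-1/2}\le n^{-1/4}+Cn^{-\gamma/3}\le C\delta_n^\kappa$. Hence
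$$
n\pr_y(Y_{n-1}\le an/4,\,Y_n=k)\le C\delta_n^{1+\kappa},
$$
and Fourier inversion yields
$$
n\pr_y(Y_n=k)=\frac1{2\pi}\int_{-\pi n}^{\pi n}\Psi_{n-1,n}(t/n)e^{itx}dt+O(\delta_n^{1+\kappa}).
$$

By Lemma~\ref{lem:high}, inserting the factor $\chi(t/W)$ changes the integral by at most $C(W^{-16}+\delta_nW^{-1/2})\le C\delta_n^{1+\kappa}$. Next we remove $\varphi$ from $\Psi_{n-1,n}$. With the rapidly decreasing function $\check\chi(v)=(2\pi)^{-1}\int\chi(t)e^{itv}dt$, the error of this step equals
$$
\e_y\Big[\big(1-\varphi(Y_{n-1}/n)\big)\,W\check\chi\big(W(x-Y_n/n)\big)\Big].
$$
By Lemma~\ref{lem:FN}, its modulus is at most
$$
CW^{-16}+CW\pr_y(Y_{n-1}\le an/4,\,Y_n\ge an/2)\le CW\delta_n^2.
$$
We have shown that
$$
n\pr_y(Y_n=k)=\frac1{2\pi}\int\chi(t/W)\,\e_y\big[e^{-itY_n/n}\big]e^{itx}dt+O(\delta_n^{1+\kappa}).
$$
By \eqref{eq:lap2}, the main term equals $[\Phi(u;\cdot)]_W(x)+[\Theta_n(u;\cdot)]_W(x)+O(\delta_n^2W^7)$, and $\delta_n^2W^7\le\delta_n^{9/8}$. The theorem now follows from \eqref{eq:ptail} with $K=16$ and from \eqref{eq:Ltail}.\qed

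\subsection{Proof of Theorem~\ref{thm:rate} and Corollary~\ref{cor:iff}.}
We begin with \eqref{eq:nonuniform}, which implies the upper bound in \eqref{eq:two-sided}. For bounded $n$ it follows from $k\pr(Y_n=k)\le\lambda n$. Let $n$ be large and $x=k/n$. If $a\le x\le\delta_n^{-\kappa}$, we use Theorem~\ref{thm:exp} and \eqref{eq:Lbound}. If $x>\delta_n^{-\kappa}$, we use Corollary~\ref{cor:ld} and the bound $p(x)\le Cx^{-K}$, with $K=1+1/\kappa$.

Suppose that the lower bound in \eqref{eq:two-sided} fails. Then, along a subsequence,
\begin{equation}\label{eq:contra}
\Delta_n(a)+1/n=o(\delta_n).
\end{equation}
The measures
$$
\nu_n(dr)=\frac{n(r\wedge r^2)}{\delta_n}\pr\Big(\frac\eta n\in dr\Big),\qquad
\mu_n(dr)=\frac{n^2(r^2\wedge r^3)}{\delta_n}\pr\Big(\frac\xi n\in dr\Big)
$$
have masses adding up to $1$. Along a further subsequence they converge weakly on the compact space $[0,\infty]$ to measures $\nu$ and $\mu$, whose masses also add up to $1$. Since $n\delta_n\to\infty$, the functions $\alpha_n/\delta_n$ and $\beta_n/\delta_n$ converge on $(0,\infty)$ to those in \eqref{eq:limit-ab}. By \eqref{eq:ab} and dominated convergence, $A_n(z)/\delta_n\to A(z)$ for $z>0$.

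Consider the signed measures
$$
\sigma_n(dx):=\delta_n^{-1}\big(\pr(Y_n/n\in dx)-p(x)\,dx\big).
$$
By \eqref{eq:lap2},
\begin{equation}\label{eq:sigma}
\int e^{-zx}\sigma_n(dx)\to(1+bz)^{-\gamma}A(z),\quad z>0.
\end{equation}
Furthermore, $|\int e^{-itx}\sigma_n(dx)|\le C(1+|t|)^6$ for all real $t$. This follows from \eqref{eq:lap1} if $1+|t|\le\delta_n^{-1/6}$, and from the trivial bound $2/\delta_n$ otherwise.

Let $\vartheta$ be a smooth, compactly supported function on $\mathbb R$ which equals $1$ on $[0,a]$. By the last bound and Parseval's formula, the entire functions $z\mapsto\int\vartheta(x)e^{-zx}\sigma_n(dx)$ are locally uniformly bounded. By Montel's theorem, a subsequence of them converges to an entire function. On the other hand, comparing a Riemann sum with its integral and using \eqref{eq:contra}, we get, for each $z>0$,
$$
\int(1-\vartheta(x))e^{-zx}\sigma_n(dx)=O\Big(\frac{\Delta_n(a)+1/n}{\delta_n}\Big)\to0.
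$$
So the limit in \eqref{eq:sigma} extends to an entire function. Lemma~\ref{lem:nondeg} gives $\nu=\mu=0$, a contradiction. This proves Theorem~\ref{thm:rate}.

Corollary~\ref{cor:iff} follows from \eqref{eq:two-sided} and the identity
$$
\delta_n=\frac1n\int_0^n\big(\e[\xi^2;\xi>x]+\e[\eta;\eta>x]\big)dx,
$$
together with the relation $\sum_{n\ge1}n^{-1}\min(1,j/n)\asymp\log(1+j)$ for part (c).\qed

\subsection{Proof of Theorem~\ref{thm:low} and Corollary~\ref{cor:all}.}
For bounded $k$ the theorem only asserts that $\pr(Y_n=k)\le CH_n(1/k)$, which is Markov's inequality. For large $k>n/2$ it follows from Theorem~\ref{thm:rate}, because then $L_n(k)=1+O(\delta_n)$ by \eqref{eq:lap1}. So let $k$ be large and $N:=n-k\ge k$.

By Cauchy's formula,
$$
e^{-u/b}\frac{(u/b)^l}{l!}=\frac1{2\pi i}\oint_{|s|=1/2}e^{-u(1-s)/b}\frac{ds}{s^{l+1}}.
$$
Since $\sum_l(2/b)^l/\Gamma(\gamma+l)<\infty$, there is a finite complex measure $\varsigma$ on the circle $|\zeta-1/b|=1/(2b)$ such that
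\begin{equation}\label{eq:mixture}
p(u,1)=\int e^{-u\zeta}\varsigma(d\zeta),\quad u\ge0.
\end{equation}
In particular, $p(u,1)\le Ce^{-cu}$.

The same bound holds for $k\pr_y(Y_k=k)$ with $u=y/k$. To see this, split the initial particles into two groups of at least $\lfloor y/2\rfloor$ members each. If $Y_k=k$, then one of the groups has at most $k/2$ descendants at time $k$. By Lemma~\ref{lem:gf}(c), this has probability at most $Ce^{-cu}$. The rest of the population is independent of that group and must take a prescribed value $l\ge k/2$. By Theorem~\ref{thm:exp}, this has probability at most $C/k$.

Combining these two bounds with Theorem~\ref{thm:exp} and \eqref{eq:Lbound}, we obtain
$$
\big|k\pr_y(Y_k=k)-p(u,1)\big|\le C\delta_ke^{-cu}+C\min\big(\delta_k^{1+\kappa},e^{-cu}\big)\le C\delta_ke^{-c'u}.
$$
The Markov property at time $N$ and \eqref{eq:doubling} now give
$$
k\pr(Y_n=k)=\e p(Y_N/k,1)+O\big(\delta_kH_N(1/k)\big).
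$$
By \eqref{eq:mixture}, $\e p(Y_N/k,1)=\int H_N(\zeta/k)\varsigma(d\zeta)$. Applying Lemma~\ref{lem:ratio}, we get
$$
k\pr(Y_n=k)=L_n(k)\bigg(\int\Big(1+\frac{bN\zeta}k\Big)^{-\gamma}\varsigma(d\zeta)+O\big(\delta_k(k/n)^\gamma\big)\bigg).
$$
The integral equals $\e p(X,1)$, where $X$ has the gamma law with shape $\gamma$ and scale $bN/k$. The continuous density $x\mapsto\e p(X,x)$ has the Laplace transform
$$
(1+bz)^{-\gamma}(1+bNw_1/k)^{-\gamma}=(1+bnz/k)^{-\gamma}.
$$
Hence $\e p(X,1)=(k/n)p(k/n)\asymp(k/n)^\gamma$, and Theorem~\ref{thm:low} is proved.

For the corollary, note that $|\log L_n(m)-\log L_n(2m)|\le C\delta_m$ for $m\le n$, by Lemma~\ref{lem:ratio} and \eqref{eq:doubling}. Also $|\log L_n(m)|\le C\delta_n$ for $n/2<m\le n$. Therefore
$$
\delta_k+|\log L_n(k)|\le C\sum_{j\ge0:\,2^jk\le n}\delta_{2^jk}.
$$
Since $\delta_m\to0$, this implies $L_n(k)\le C(n/k)^\varepsilon$. Since $m\delta_m\le n\delta_n$ for $m\le n$, the sum is also at most $2\delta_nn/k$. The first claim now follows from Theorem~\ref{thm:low} and the inequality $|L-1|\le\max(1,L)|\log L|$.

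If $\gamma>2$, take $\varepsilon=\gamma-2$. Then the error is $O(\delta_n)$ for $1\le k\le n$, and for $k=0$ we have
$$
n\pr(Y_n=0)\le nH_n(1)\le Cn^{1-\gamma}L_n(1)\le C/n.
$$
Together with Theorem~\ref{thm:rate} for $a=1$, this gives \eqref{eq:two-sided} for $a=0$.\qed

\begin{thebibliography}{99}

\bibitem{FN} D.~Kh. Fuk and S.~V. Nagaev,
Probability inequalities for sums of independent random variables.
\emph{Theory Probab. Appl.} \textbf{16} (1971), 643--660.

\bibitem{Hall} P. Hall,
\emph{Rates of Convergence in the Central Limit Theorem}. Pitman, Boston, 1982.

\bibitem{Heyde} C.~C. Heyde,
On the influence of moments on the rate of convergence to the normal distribution.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{8} (1967), 12--18.

\bibitem{Ibragimov} I.~A. Ibragimov,
On the accuracy of Gaussian approximation to the distribution functions of sums of independent variables.
\emph{Theory Probab. Appl.} \textbf{11} (1966), 559--579.

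\bibitem{KNS} H. Kesten, P. Ney and F. Spitzer,
The Galton--Watson process with mean one and finite variance.
\emph{Theory Probab. Appl.} \textbf{11} (1966), 513--540.

\bibitem{Mellein} B. Mellein,
Local limit theorems for the critical Galton--Watson process with immigration.
\emph{Rev. Colombiana Mat.} \textbf{16} (1982), 31--56.

\bibitem{NV} S.~V. Nagaev and V.~I. Vakhtel,
On the local limit theorem for a critical Galton--Watson process.
\emph{Theory Probab. Appl.} \textbf{50} (2006), 400--419.

\bibitem{Osipov} L.~V. Osipov,
Refinement of Lindeberg's theorem.
\emph{Theory Probab. Appl.} \textbf{11} (1966), 299--302.

\bibitem{PR} E.~A. Pek\"oz and A. R\"ollin,
New rates for exponential approximation and the theorems of R\'enyi and Yaglom.
\emph{Ann. Probab.} \textbf{39} (2011), 587--608.

\bibitem{Seneta} E. Seneta,
An explicit-limit theorem for the critical Galton--Watson process with immigration.
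\emph{J. Roy. Statist. Soc. Ser. B} \textbf{32} (1970), 149--152.

\bibitem{STW} S. Sharipov, A. Tarasov and V. Wachtel,
Local limit theorem for critical branching processes with immigration.
arXiv:2611.19363, 2026.

\bibitem{ShW} S. Sharipov and V. Wachtel,
Lower deviations for branching processes with immigration.
arXiv:2406.18724, 2024.

\bibitem{Widder} D.~V. Widder,
\emph{The Laplace Transform}. Princeton University Press, Princeton, 1941.

\bibitem{XZ} Z. Xia and M. Zhang,
Local limit theorem for branching processes in varying environments.
arXiv:2611.01455, 2026.

\end{thebibliography}
\end{document}
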